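\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Maximal functions and differentiation of integrals over arbitrary dilation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all subgroups $H$ of $\GL(d,\R)$ for which the maximal operator over the ellipsoids $x+hB$, $h \in H$, is bounded on some ${\rm L}^p(\R^d)$ with $p<\infty$. This happens precisely when $H$ is of {\em product type}: A subgroup of finite index preserves a direct sum decomposition of $\R^d$, and on each summand it stays within bounded distance of the powers of one expansive matrix. The group need not be closed or connected, and it need not contain the scalar dilations.

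For a group of product type, we show that the maximal operator obeys exactly the same weak type inequalities as that of an explicit diagonal group. For every other group, even the Tauberian condition fails at every level $\alpha<1$, and so does the Lebesgue density theorem whenever the ellipsoids can shrink to a point. The obstruction is a tree-like configuration in the dual action of the group, from which a critical branching process produces sets of Nikodym type.

In dimension two, up to conjugacy and finite index, only the subgroups of the diagonal group, of the similitude group and of one further one-parameter group have a maximal theorem.
\end{abstract}

\section{Introduction}

The Hardy--Littlewood maximal theorem concerns the images of a ball under scalar dilations. It remains true in ${\rm L}^p$, $p>1$, if the scalars are replaced by all diagonal matrices \cite{JMZ}, or by a one-parameter group of nonisotropic dilations \cite{CaTo}. For the full linear group it is false, as a consequence of Nikodym's construction \cite{Ni}; see \cite{BuFe,Gu}. Much of multiparameter harmonic analysis deals with groups between these extremes. Ricci and Stein \cite{RiSt} developed a theory for all $k$-parameter groups of diagonal matrices, and the Zygmund dilations were studied closely in \cite{Co,FePi}. Very recently Martikainen \cite{Ma}, following work of Rey \cite{Re}, determined the sharp power of the logarithm in the endpoint estimate for boxes with monomial side lengths. Thus diagonal groups are well understood. Many natural groups are of a different kind, however: They contain shears, or Jordan blocks, or they are discrete and noncommutative.

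This paper answers the question that comes before any such theory: {\em For which matrix groups is there a maximal theorem at all?} To our knowledge, it has so far been decided only for particular classes of groups.

The closest earlier work on the negative side deals with directional maximal operators. Bateman and Katz \cite{BaKa} used percolation on trees to construct Kakeya sets for a Cantor set of directions. Their method led to the characterization of planar direction sets in terms of lacunarity in \cite{Ba}; see \cite{HRS} for a gap in the original argument, and \cite{KLP,Pl} for subsequent treatments. Tubes in higher dimensions are studied in \cite{KrPr}, and \cite{Pl} characterizes the homothety invariant density bases of convex sets in the plane. Individual groups, such as the group of planar shears, can be excluded with these tools. But the operators in these papers are invariant under scalar dilations, and the averaging sets are planar or tubes. The ellipsoids generated by a matrix group may degenerate to discs of any dimension, and adding the scalars to a group can destroy its maximal theorem (see Section \ref{sect:ex}).

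We now fix the basic notions. Let $B$ be the open euclidean unit ball in $\R^d$. For a set $F \subset \GL(d,\R)$, the associated {\bf maximal operator} is
\[
 M_F f(x) = \sup_{h \in F} \frac{1}{|hB|} \int_{x+hB} |f(y)|\, dy = \sup_{h \in F} \frac{1}{|B|} \int_B |f(x+hy)|\, dy~.
\]
Its boundedness on ${\rm L}^p$ is not affected if $B$ is replaced by another bounded neighborhood of the origin, or if uncentered averages are allowed. By a {\bf dilation group} we mean an arbitrary subgroup $H < \GL(d,\R)$. Its {\bf dual action} is $\xi \mapsto h^T \xi$. A matrix is {\bf expansive} if all its complex eigenvalues have modulus greater than one.

The main result is Theorem \ref{thm:main}. It states that $M_H$ is bounded on ${\rm L}^p$ for one finite $p$, or equivalently for all $p>1$, if and only if $H$ is of {\em product type}. Up to finite index and bounded perturbations, this means that $H$ sits inside a block diagonal group whose blocks are generated by one expansive matrix each (Definition \ref{defn:product}). In other words, combining the two classical positive results mentioned at the beginning already gives all dilation groups with a maximal theorem.

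The paper is organized as follows. Section \ref{sect:product} treats groups of product type. We attach a diagonal group $D$ to such a group $H$, and prove that $M_H$ and $M_D$ satisfy the same weak type inequalities (Theorem \ref{thm:transfer}). This gives boundedness, and it also reduces the endpoint problem for $H$ to the case settled in \cite{Ma}.

The converse takes up the next two sections. In Section \ref{sect:trees} we introduce a condition on the dual action, the existence of {\em dual trees}, and show that it yields sets of Nikodym type (Theorem \ref{thm:nikodym}). The condition is stated in terms of frequencies only. It does not refer to the shape of the ellipsoids, and it passes from a quotient representation to the whole space. We then exhibit two mechanisms that create dual trees inside a group. Section \ref{sect:class} shows that a group avoiding both mechanisms is of product type, and draws the consequences for the differentiation of integrals (Corollary \ref{cor:diff}). No structure theory of Lie groups or algebraic groups is needed. The last section lists the resulting groups in dimension two and discusses some examples.

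\section{Maximal functions associated to groups of product type} \label{sect:product}

We write $|\cdot|$ both for the euclidean norm and for Lebesgue measure, and $\|\cdot\|$ for the operator norm. If $V$ is an invariant subspace or a subquotient for a matrix $h$, then $h_V$ denotes the induced map on $V$. Given a nondecreasing function $\Phi:[0,\infty) \to [0,\infty)$, an operator $M$ is of {\bf weak type $\Phi$}, with constant $C$, if
\[
 |\{ Mf > \lambda \}| \le C \int \Phi\left( C|f|/\lambda \right) dx
\]
for all measurable $f$ and all $\lambda>0$. For $\Phi(t) = t(1+\log^+ t)^k$ we speak of weak type $L(\log L)^k$.

\begin{definition} \label{defn:product}
A group $L < \GL(V)$ is of {\bf one-parameter type} if there are an expansive $A \in \GL(V)$ and a compact set $\mathcal{C} \subset \GL(V)$ with $L \subset \bigcup_{k \in \Z} A^k \mathcal{C}$.

A dilation group $H$ is of {\bf product type} if there are a subgroup $H_0<H$ of finite index and a decomposition $\R^d = V_1 \oplus \dots \oplus V_r$ into nonzero $H_0$-invariant subspaces, such that each group $\{ h_{V_i} : h \in H_0 \}$ is of one-parameter type. In this case, let $\mathfrak{a} \subset \R^r$ be the linear span of the vectors
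\[
 \ell(h) = \left( \log |\det h_{V_1}|, \dots, \log|\det h_{V_r}| \right)~, \quad h \in H_0~.
\]
The group $D = \{ {\rm diag}(e^{s_1},\dots,e^{s_r}) : s \in \mathfrak{a} \} < \GL(r,\R)$ is called a {\bf diagonal model} of $H$.
\end{definition}

Three simple facts will be used repeatedly.
\begin{enumerate}
\item[(M1)] For $g \in \GL(d,\R)$ we have $(M_{gF} f)(gx) = M_F(f \circ g)(x)$. Hence $M_F$ and $M_{gF}$ have the same weak types, with the same constants.
\item[(M2)] If $M_F$ and $M_{F'}$ are of weak type $\Phi$, then so is $M_{F \cup F'}$.
\item[(M3)] Suppose that for every $h \in F$ there is $h' \in F'$ with $K^{-1} h'B \subset hB \subset K h'B$. Then $M_F \le K^{2d} M_{KF'}$. By (M1), every weak type of $M_{F'}$ is a weak type of $M_F$.
\end{enumerate}

The first lemma replaces ellipsoids by the cells of a partition. The averaging over translations in its proof is a device of Fefferman and Stein \cite{FeSt}.

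\begin{lemma} \label{lem:cells}
Let $F \subset \GL(n,\R)$ be finite and $K \ge 1$. For each $h \in F$, let $\mathcal{Q}_h$ be a measurable partition of $\R^n$ such that every cell $Q \in \mathcal{Q}_h$ satisfies
\begin{equation} \label{eqn:adapted}
 z_Q + K^{-1} hB \subset Q \subset z_Q + K hB
\end{equation}
for some point $z_Q$. Let $M^{\mathcal{Q}} f(x)$ be the largest mean value of $|f|$ over a cell containing $x$. If one of the operators $M_F$, $M^{\mathcal{Q}}$ is of weak type $\Phi$ with constant $C$, then so is the other, with a constant depending only on $C$, $K$ and $n$.
\end{lemma}
\begin{proof}
Let $c = (2K^2)^{-n}$. If $x \in Q \in \mathcal{Q}_h$, then $Q \subset x + 2KhB$. Thus $M^{\mathcal{Q}} \le c^{-1} M_{2KF}$, and (M1) gives one implication.

For the other one, let $F' = (2K)^{-1}F$. Assume that $M_{F'}f(x) > \lambda$, the maximum being attained at $(2K)^{-1}h$. If $\tau \in \R^n$ is such that $x + \tau \in z_Q + (2K)^{-1}hB$ for some $Q \in \mathcal{Q}_h$, then $x+\tau+(2K)^{-1}hB \subset Q$, and therefore
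\[
 M^{\mathcal{Q}}(f(\cdot - \tau))(x+\tau) > c \lambda~.
\]
The set $z_Q + (2K)^{-1}hB$ fills at least the fraction $c$ of $Q$, and the cells have bounded diameters. So these $\tau$ have lower density at least $c$ in the balls $RB$, $R \to \infty$. By Fatou's lemma and Fubini's theorem,
\[
 c\, |\{ M_{F'} f > \lambda \}| \le \liminf_{R \to \infty} \frac{1}{|RB|} \int_{RB} |\{ M^{\mathcal{Q}}(f(\cdot-\tau)) > c\lambda \}|\, d\tau \le C \int \Phi\left( \frac{C|f|}{c\lambda} \right) dx~.
\]
Now apply (M1) again.
\end{proof}

Next we need an explicit version of Christ's dyadic cubes \cite{Ch}, laid out on the real line.

\begin{lemma} \label{lem:nested}
Let $A \in \GL(n,\R)$ be such that $A^{-1}$ has operator norm at most $1/3$ with respect to the maximum norm. Let $a = |\det A|$, and let $k_0 \le k_1$ be integers. There are partitions $\mathcal{P}_k$ of $\R^n$, $k_0 \le k \le k_1$, and a measure preserving isomorphism $\varphi: \R^n \to \R$ (modulo null sets), such that every $Q \in \mathcal{P}_k$ satisfies
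\begin{equation} \label{eqn:nested}
 z_Q + A^k \left( -\tfrac14,\tfrac14 \right)^n \subset Q \subset z_Q + A^k \left[ -\tfrac34,\tfrac34 \right]^n
\end{equation}
for some $z_Q$, and $\varphi(Q)$ is an interval of length between $2^{-n} a^k$ and $(3/2)^n a^k$.
\end{lemma}
\begin{proof}
Let $\pi_k(x)$ be the point of $A^k \Z^n$ with $x - \pi_k(x) \in A^k[-\frac12,\frac12)^n$. Put $\sigma_{k_0-1} = {\rm id}$ and $\sigma_k = \pi_k \circ \sigma_{k-1}$, and let $\mathcal{P}_k$ consist of the fibers $Q = \sigma_k^{-1}(z_Q)$, $z_Q \in A^k\Z^n$. Since
\[
 x - \sigma_{k-1}(x) \in \sum_{k_0 \le j<k} A^j \left[ -\tfrac12,\tfrac12 \right]^n \subset A^k \left[ -\tfrac14,\tfrac14 \right]^n~,
\]
we obtain (\ref{eqn:nested}), and with it the stated bounds for $|Q|$. For $k>k_0$, each cell of $\mathcal{P}_k$ is a finite union of cells of $\mathcal{P}_{k-1}$.

Enumerate the cells of $\mathcal{P}_{k_1}$ by $\Z$, and assign consecutive intervals of the same measures to them. These intervals cover $\R$. Subdivide each of them according to the measures of the cells of the next finer partition, and continue down to $\mathcal{P}_{k_0}$. The cells of $\mathcal{P}_{k_0}$ are parallelepipeds, and each is isomorphic as a measure space to the interval assigned to it. These isomorphisms combine to give $\varphi$.
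\end{proof}

\begin{theorem} \label{thm:transfer}
Let $H$ be of product type, with diagonal model $D$, and let $\Phi$ be nondecreasing. Then $M_H$ is of weak type $\Phi$ on $\R^d$ if and only if $M_D$ is of weak type $\Phi$ on $\R^r$.
\end{theorem}
\begin{proof}
Since $H$ is a finite union of cosets $gH_0$, we may assume $H = H_0$, by (M1) and (M2). By (M1) and (M3) we may conjugate $H$, so that the $V_i$ are coordinate subspaces. Let $A_i$ and $\mathcal{C}_i$ be as in Definition \ref{defn:product}, for the action on $V_i$. After replacing $A_i$ by a power and enlarging $\mathcal{C}_i$, each $A_i$ satisfies the hypothesis of Lemma \ref{lem:nested}. Let $a_i = |\det A_i|$, and for $k \in \Z^r$ write
\[
 \mathbf{A}^k = A_1^{k_1} \oplus \dots \oplus A_r^{k_r}~, \qquad \mathbf{a}^k = {\rm diag}(a_1^{k_1},\dots,a_r^{k_r})~.
\]
For $h \in H$ pick $k(h) \in \Z^r$ with $h_{V_i} \in A_i^{k_i(h)} \mathcal{C}_i$ for all $i$, and let $\Lambda = \{ k(h) : h \in H \}$. By (M3), $M_H$ has the same weak types as the maximal operator of $\{ \mathbf{A}^k : k \in \Lambda \}$.

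The vectors $\ell(h)$ and $(k_i(h) \log a_i)_i$ differ by a bounded amount. Moreover, $\ell(H)$ is a subgroup of $\mathfrak{a}$ containing a basis, so every point of $\mathfrak{a}$ is within bounded distance of it. Hence (M3) also shows that $M_D$ has the same weak types as the maximal operator of $\{ \mathbf{a}^k : k \in \Lambda \}$.

By monotone convergence, it remains to compare these two operators for finite subsets of $\Lambda$, with constants independent of the subset. Apply Lemma \ref{lem:nested} to each $A_i$, with a sufficiently large range of exponents, to obtain partitions $\mathcal{P}^i_j$ and isomorphisms $\varphi_i$. The product partition $\mathcal{P}^1_{k_1} \times \dots \times \mathcal{P}^r_{k_r}$ of $\R^d$ satisfies (\ref{eqn:adapted}) for $h = \mathbf{A}^k$. Its image under $\varphi = \varphi_1 \times \dots \times \varphi_r$ is a partition of $\R^r$ into boxes, which satisfies (\ref{eqn:adapted}) for $h = \mathbf{a}^k$. In both cases $K$ depends only on $d$. The two operators $M^{\mathcal{Q}}$ are conjugate under the measure preserving map $\varphi$, and two applications of Lemma \ref{lem:cells} finish the proof.
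\end{proof}

\begin{corollary} \label{cor:suff}
If $H$ is of product type with $r$ summands, then $M_H$ is of weak type $L(\log L)^{r-1}$, and it is bounded on ${\rm L}^p(\R^d)$ for $1<p\le\infty$.
\end{corollary}
\begin{proof}
$M_D$ is dominated by a multiple of the strong maximal operator on $\R^r$. The latter is of weak type $L(\log L)^{r-1}$ and bounded on ${\rm L}^p$ for all $p>1$ \cite{JMZ,Gu}. Apply Theorem \ref{thm:transfer} to $\Phi(t) = t(1+\log^+t)^{r-1}$ and to $\Phi(t) = t^p$, and then use the Marcinkiewicz interpolation theorem.
\end{proof}

\begin{remark} \label{rem:endpoint}
The exponent $r-1$ is sharp for $\mathfrak{a} = \R^r$, but not in general. $M_D$ is equivalent to the maximal operator over boxes whose side lengths are monomials, with real exponents, in $\dim \mathfrak{a}$ parameters. The sharp power of the logarithm for such boxes is determined in \cite{Ma}, and by Theorem \ref{thm:transfer} it is also the sharp power for $H$. None of our proofs depends on \cite{Ma}.
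\end{remark}

\section{Dual trees and sets of Nikodym type} \label{sect:trees}

We now describe the obstruction to a maximal theorem. In the binary tree of height $N$, the {\bf leaves} are the words $u \in \{0,1\}^N$, and the {\bf nodes} are the words $w$ of length less than $N$, including the empty word. We write $w \prec u$ if the node $w$ is an initial segment of the leaf $u$. In this case $u(w) \in \{0,1\}$ denotes the letter of $u$ that follows $w$.

\begin{definition} \label{defn:tree}
A set $F \subset \GL(d,\R)$ {\bf admits dual trees} if there is $\kappa>0$ with the following property: For all $N \in \mathbb{N}$ and $\varepsilon>0$, there are a vector $e \in \R^d$, vectors $\zeta_w \in \R^d$ indexed by the nodes, and matrices $h_u \in F$ indexed by the leaves of the tree of height $N$, such that
\begin{equation} \label{eqn:tree}
 \kappa \le |h_u^T e| \le 1 \quad \mbox{and} \quad \left| h_u^T \left( \zeta_w + u(w) e \right) \right| \le \varepsilon \qquad \mbox{for all } w \prec u~.
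\end{equation}
\end{definition}

Thus each node carries two plane waves, with frequencies $\zeta_w$ and $\zeta_w+e$. The first is almost constant on the ellipsoids $h_uB$ in one branch, and the second on those in the other branch. The difference $e$ of the two frequencies is the same for all nodes.

The proof of the next theorem follows the strategy of Bateman and Katz \cite{BaKa}. Membership in a random set is expressed as survival in a critical percolation on a tree, and one gains a factor $\log N$ near a hyperplane. With periodic patterns and independent phases, the survival probability obeys an exact recursion, which gives the upper and the lower estimate at once.

\begin{theorem} \label{thm:nikodym}
Assume that $F$ admits dual trees. Then for all $0<\alpha<1$ and $C>0$ there are a finite set $F_0 \subset F$ and bounded measurable sets $E,G \subset \R^d$ such that
\[
 M_{F_0} \one_E > \alpha \mbox{ on } G~, \qquad |G| > C|E|~.
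\]
\end{theorem}
\begin{proof}
Dividing $e$, $\zeta_w$ and $\kappa$ by $4$, we may assume that $\kappa \le |h_u^Te| \le 1/4$ in (\ref{eqn:tree}). Let $\eta = (1-\alpha)/2$. Fix $0<\delta \le 1/4$ so small that every slab of width $2\delta/\kappa$ contains at most the fraction $\eta$ of $B$. Let $N$ be large, put $\varepsilon = \eta\, 2^{-N} N^{-2}$, and take $e,\zeta_w,h_u$ accordingly. Let $F_0$ be the set of the $h_u$, and write $t(x) = \langle e,x \rangle$.

Let $\theta_w$ be independent random variables, uniformly distributed on $\R/\Z$. With $I_0 = [0,\frac12)$ and $I_1 = [\frac12,1)$, viewed as subsets of $\R/\Z$, define the random sets
\[
 S_u = \left\{ x \in \R^d : \langle \zeta_w + u(w)e, x \rangle + \theta_w \in I_{u(w)} \mbox{ for all } w \prec u \right\}~, \qquad S = \bigcup_u S_u~.
\]

We first show that
\begin{equation} \label{eqn:survival}
 \frac{1}{1+2N|t(x)|} \le \mathbb{P}(x \in S) \le \frac{1}{1+N|t(x)|} \qquad \mbox{if } |t(x)| \le \tfrac12~.
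\end{equation}
Fix such an $x$, and let $s = |t(x)|$. The phases $\phi_w = \langle \zeta_w,x \rangle + \theta_w$ are independent and uniformly distributed. Call the edge from $w$ to $w0$ open if $\phi_w \in I_0$, and the edge from $w$ to $w1$ open if $\phi_w + t(x) \in I_1$. Then $x \in S$ if and only if an open path joins the root to a leaf. Each of the two edges leaving a node is open with probability $1/2$, and both are open with probability $s$. By inclusion-exclusion, the probability $q_n$ of an open path in a tree of height $n$ satisfies
\[
 q_0 = 1~, \qquad q_{n+1} = q_n - s q_n^2~.
\]
Hence $q_{n+1}^{-1} - q_n^{-1} = s/(1-sq_n) \in [s,2s]$, and summing over $n$ gives (\ref{eqn:survival}).

Next we show that $S_u$ is almost invariant under translations from $h_uB$. For $y \in B$, replacing $x$ by $x+h_uy$ moves each of the $N$ phases in the definition of $S_u$ by at most $\varepsilon$, by (\ref{eqn:tree}). Therefore
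\[
 \mathbb{P}\left( x \in S_u,\ x + h_uy \notin S_u \right) \le N \varepsilon~.
\]
Call $x$ exceptional if there is a leaf $u$ such that $x \in S_u$ and $|\{ y \in B : x + h_uy \notin S_u \}| \ge \eta |B|$. Markov's inequality and a sum over the leaves give, for every $x$,
\begin{equation} \label{eqn:exceptional}
 \mathbb{P}(x \mbox{ is exceptional}) \le 2^N N \varepsilon/\eta = 1/N~.
\end{equation}

Let $P$ be the orthogonal projection onto $e^\perp$, let $R = \max_u \|h_u\|$, and define
\begin{align*}
 G &= \{ x \in S : |t(x)| \le \delta,\ |Px| \le R,\ x \mbox{ is not exceptional} \}~, \\
 E &= \{ x \in S : \delta < |t(x)| \le \tfrac12,\ |Px| \le 2R \}~.
\end{align*}
Let $x \in G$, say $x \in S_u$. For all $y \in B$ we have $|t(x+h_uy)| \le 1/2$ and $|P(x+h_uy)| \le 2R$. So $x+h_uy$ lies in $E$ unless $x+h_uy \notin S_u$ or $|t(x) + \langle h_u^Te,y \rangle| \le \delta$. The first case occurs for less than the fraction $\eta$ of $B$. The second confines $y$ to a slab of width at most $2\delta/\kappa$. Hence $M_{F_0}\one_E(x) > 1-2\eta = \alpha$.

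Finally, let $\sigma$ be the volume of a ball of radius $R$ in $e^\perp$, divided by $|e|$. By (\ref{eqn:survival}) and (\ref{eqn:exceptional}),
\begin{align*}
 \mathbb{E}|G| &\ge \sigma \int_{-\delta}^{\delta} \left( \frac{1}{1+2N|t|} - \frac1N \right) dt = \frac{\sigma}{N} \left( \log(1+2N\delta) - 2\delta \right)~, \\
 \mathbb{E}|E| &\le 2^{d} \sigma \int_\delta^{1/2} \frac{dt}{Nt} = \frac{\sigma}{N}\, 2^d \log \frac{1}{2\delta}~.
\end{align*}
Since $\delta$ does not depend on $N$, we get $\mathbb{E}(|G| - C|E|) > 0$ for large $N$. Thus some choice of the $\theta_w$ has the required properties.
\end{proof}

\subsection{Two sources of dual trees}

The existence of dual trees does not depend on the euclidean structure, since a change of norm can be absorbed by rescaling $e$ and $\zeta_w$ and changing $\kappa$. So the notion makes sense for a group acting on any finite-dimensional real vector space $V$. Clearly a group admits dual trees if one of its subgroups does. The same is true for quotient representations:

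\begin{lemma} \label{lem:quotient}
Let $U \subset \R^d$ be $H$-invariant, and $V = \R^d/U$. If $\{ h_V : h \in H \}$ admits dual trees, then so does $H$.
\end{lemma}
\begin{proof}
Identify $V$ with $U^\perp$. This space is invariant under $h^T$, and $(h_V)^T$ is the restriction of $h^T$. Hence the same vectors $e,\zeta_w$ can be used.
\end{proof}

The first source of dual trees is a sequence of approximate shears.

\begin{lemma} \label{lem:shear}
Let $H<\GL(V)$, and let $W \subset V$ be an invariant subspace. Assume that there is an unbounded sequence in $H$ whose induced maps on $W$ and $V/W$ stay in compact subsets of $\GL(W)$ and $\GL(V/W)$. Then $H$ admits dual trees.
\end{lemma}
\begin{proof}
Pass to a subsequence $(g_j)$ with $\|g_j\| \to \infty$ along which both induced maps converge, and put $\gamma_j = g_{k(j)} g_j^{-1}$ with $k(j) \ge j$ sufficiently large. With respect to $V = W \oplus W^\perp$ we then have
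\[
 \gamma_j = \left( \begin{array}{cc} p_j & b_j \\ 0 & q_j \end{array} \right)~, \qquad p_j \to {\rm id}~, \quad q_j \to {\rm id}~, \quad \|b_j\| \to \infty~.
\]
We may also assume $b_j/\|b_j\| \to \beta \neq 0$. Choose $\xi \in W$ such that $e = \beta^T \xi \in W^\perp$ has norm $3/4$, and let $\xi_j = -\xi/\|b_j\|$. Then $\gamma_j^T e = q_j^Te$ and $\gamma_j^T \xi_j = -(p_j^T\xi + b_j^T\xi)/\|b_j\|$, so that
\begin{equation} \label{eqn:shear}
 \xi_j \to 0~, \qquad \gamma_j^T e \to e~, \qquad \gamma_j^T(\xi_j+e) \to 0~.
\end{equation}

Fix $\varepsilon>0$. We prove by induction on $N$ that (\ref{eqn:tree}) can be achieved with this $e$, with $\kappa = 1/2$, and with all inequalities strict. For $N=0$ there is one leaf and no node, and we take the identity matrix. Given $\zeta_w,h_u$ for the height $N$, define data for the height $N+1$ by
\[
 h'_{0u} = h_u~, \quad h'_{1u} = \gamma_j h_u~, \quad \zeta'_{\emptyset} = \xi_j~, \quad \zeta'_{0w} = \zeta_w~, \quad \zeta'_{1w} = (\gamma_j^T)^{-1} \zeta_w~.
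\]
The conditions inside the branch $0$ are unchanged. Those inside the branch $1$ concern the vectors $h_u^T\gamma_j^Te$ and $h_u^T(\zeta_w + u(w)\gamma_j^Te)$. Those at the root concern $h_u^T\xi_j$ and $h_u^T\gamma_j^T(\xi_j+e)$. By (\ref{eqn:shear}), these finitely many strict inequalities all hold for large $j$.
\end{proof}

The second source is a family of ellipsoids which, after rescaling, degenerate to discs with varying orientation.

\begin{lemma} \label{lem:discs}
Let $F \subset \GL(V)$, let $(t_j)$ be a sequence of positive numbers, and let $\mathcal{A} \subset {\rm End}(V)$ be a nonempty set of maps of equal rank. Assume that
\begin{enumerate}
\item[(i)] ${\rm dist}(A,t_jF) \to 0$ for every $A \in \mathcal{A}$;
\item[(ii)] every nonempty relatively open subset of $\mathcal{A}$ contains two maps with different ranges.
\end{enumerate}
Then $F$ admits dual trees.
\end{lemma}
\begin{proof}
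In this proof, open means relatively open in $\mathcal{A}$. Both assumptions pass to nonempty open subsets. So we may assume that for some $K \ge 1$ the nonzero singular values of all $A \in \mathcal{A}$ lie in $[K^{-1},K]$, and that $\mathcal{A}$ has diameter at most $1/(4K)$. Consider the compact set
\[
 \Sigma = \left\{ e \in V : |e| \le K/2,\ \tfrac38 \le |A^Te| \le \tfrac58 \mbox{ for all } A \in \mathcal{A} \right\}~.
\]
Let $A_0,A_1 \in \mathcal{A}$ have different ranges. As the ranks agree, there is a vector $\zeta$ with $A_0^T\zeta = 0$ and $|A_1^T\zeta| = 1/2$. Let $-e$ be the orthogonal projection of $\zeta$ onto the range of $A_1$. Then $A_1^T(\zeta+e) = 0$, hence $|A_1^Te| = 1/2$ and $|e| \le K/2$. The bound on the diameter now gives $e \in \Sigma$.

Fix $N$ and $\varepsilon$. We say that $e$ {\em splits} an open set $U$ if there are $A_0,A_1 \in U$ and $\zeta \in V$ with $|A_0^T\zeta|<\varepsilon$ and $|A_1^T(\zeta+e)|<\varepsilon$. Let $\Sigma_0 \subset \Sigma$ be a finite set at distance less than $\varepsilon/K$ from every point of $\Sigma$. By (ii) and the previous paragraph, every nonempty open set is split by an element of $\Sigma_0$. It follows that there are $e \in \Sigma_0$ and a nonempty open set $U_\emptyset$ such that $e$ splits {\em every} nonempty open subset of $U_\emptyset$. Indeed, otherwise we could go through $\Sigma_0$ and pass at each step to a smaller nonempty open set that is not split by the current vector. The last of these sets would not be split by any element of $\Sigma_0$.

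Given a nonempty open set $U_w \subset U_\emptyset$, we can therefore choose $\zeta_w$ such that both open sets
\[
 U_{wi} = \{ A \in U_w : |A^T(\zeta_w + i e)|<\varepsilon \}~, \qquad i = 0,1~,
\]
are nonempty. Continue up to the height $N$, and pick $A_u \in U_u$ for each leaf $u$. By (i), for one large $j$ there are $h_u \in F$ with $t_jh_u$ so close to $A_u$ that
\[
 \tfrac14 \le |t_jh_u^Te| \le 1~, \qquad |t_jh_u^T(\zeta_w+u(w)e)|<\varepsilon \qquad \mbox{for all } w \prec u~.
\]
Thus $t_je$, $t_j\zeta_w$ and $h_u$ satisfy (\ref{eqn:tree}) with $\kappa = 1/4$.
\end{proof}

For $h \in \GL(V)$ and $\rho>0$, let $V^\rho(h) \subset V$ be the real subspace corresponding to the generalized eigenspaces of $h$ with eigenvalues of modulus $\rho$. The space $V$ is the direct sum of these subspaces. The following argument uses rescaled limits of minimal rank, a familiar tool in the theory of matrix products; compare \cite{Fu,AMS}.

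\begin{lemma} \label{lem:gap}
Let $H<\GL(V)$, and let $W \subset V$ be an invariant subspace on which every subgroup of finite index acts irreducibly. Assume that some $a \in H$ has spectral radius $\rho>1$, and that $V^\rho(a)$ is a proper subspace of $W$. Then $H$ admits dual trees.
\end{lemma}
\begin{proof}
Write $V = V^+ \oplus V^-$, where $V^+ = V^\rho(a)$ and $V^-$ belongs to the other eigenvalues of $a$. Let $X \subset {\rm End}(V)$ be the set of nonzero maps that vanish on $V^-$ and have range in $W$. The group $H \times \Z$ acts on $X$ by $A \mapsto hAa^l$. Since $a$ is expansive on $V^+$, the norm $\|Aa^l\|$ tends to $\infty$ for $l \to \infty$, and to $0$ for $l \to -\infty$. Hence every $\Z$-orbit meets the compact set
\[
 X_0 = \{ A \in X : 1 \le \|A\| \le \|a\| \}~.
\]

Choose $n_j \to \infty$ such that, with $t_j = \|a^{n_j}\|^{-1}$, the maps $t_ja^{n_j}$ converge. The limit has norm one and preserves $V^+$. It vanishes on $V^-$, because $\|a^n\| \ge \rho^n$. Therefore
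\[
 Y = \{ A \in X : {\rm rank}(A)<\dim W,\ {\rm dist}(A,t_jH) \to 0 \}
\]
is nonempty. This set is closed in $X$ and invariant under $H \times \Z$. Every nonempty closed invariant subset meets $X_0$, so by compactness and Zorn's lemma, $Y$ contains a minimal such subset $\mathcal{A}$. The elements of smallest rank in $\mathcal{A}$ form a closed invariant subset. Hence the rank is constant on $\mathcal{A}$.

It remains to check condition (ii) of Lemma \ref{lem:discs}. Suppose that the range is constant on a nonempty relatively open set $U \subset \mathcal{A}$. Then it is constant on each translate $hUa^l$. By minimality these translates cover $\mathcal{A}$, and finitely many of them cover $\mathcal{A} \cap X_0$. The action of $\Z$ does not change ranges, so only finitely many ranges occur in $\mathcal{A}$. They are nonzero proper subspaces of $W$, and $H$ permutes them. Each is thus invariant under a subgroup of finite index, contrary to the assumption on $W$.
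\end{proof}

\section{Characterization of the groups with a maximal theorem} \label{sect:class}

We need two standard facts from linear algebra, the first of which goes back to Burnside. The short proofs are included. We write $H'$ for the commutator subgroup of $H$, and call a linear map {\bf balanced} if all its complex eigenvalues have the same modulus.

\begin{lemma} \label{lem:linalg}
Let $H<\GL(V)$.
\begin{enumerate}
\item[(a)] If $V$ is a direct sum of irreducible subspaces, and all eigenvalues of all $h \in H$ have modulus one, then $H$ is bounded.
\item[(b)] If $H'$ is bounded, then all spaces $V^\rho(h)$, $h \in H$, are $H$-invariant. In particular, if in addition $V$ is indecomposable, then every $h \in H$ is balanced.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $\mathfrak{A}$ be the algebra spanned by $H$. The kernel of the form ${\rm tr}(xy)$ on $\mathfrak{A}$ is an ideal. Its elements are nilpotent, because all their powers have trace zero. Such an ideal annihilates every irreducible module, so it is zero. If $h_1,\dots,h_m \in H$ form a basis of $\mathfrak{A}$, the functions $x \mapsto {\rm tr}(xh_i)$ are therefore linear coordinates on $\mathfrak{A}$. On $H$ they are bounded by $\dim V$.

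For (b), note that a vector $v \neq 0$ lies in $V^\rho(h)$ if and only if $n^{-1}\log|h^nv| \to \log\rho$, both for $n \to \infty$ and for $n \to -\infty$. For $g \in H$ we have $h^ngv = (h^ngh^{-n}g^{-1})\,g\,h^nv$. The commutators and their inverses are bounded, so $|h^ngv|$ is comparable to $|h^nv|$, uniformly in $n$.
\end{proof}

\begin{theorem} \label{thm:structure}
Let $H$ be a dilation group that does not admit dual trees. Then $H$ is of product type. Moreover, $H_0$ and the $V_i$ in Definition \ref{defn:product} can be chosen so that $H_0'$ is bounded, and every $h \in H_0$ is balanced on every $V_i$.
\end{theorem}
\begin{proof}
Among the subgroups of finite index, choose one, $H_0$, for which a composition series
\[
 \{0\} = U_0 \subset U_1 \subset \dots \subset U_m = \R^d
\]
has the greatest possible length. Then every subgroup of finite index in $H_0$ acts irreducibly on every composition factor. By Lemma \ref{lem:quotient}, there is no quotient of $\R^d$ on which $H_0$ admits dual trees.

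{\em Step 1: Every $h \in H_0$ is balanced on every composition factor.} Suppose not. Let $i$ be the largest index for which this fails on $W = U_i/U_{i-1}$, and let $V = \R^d/U_{i-1}$. By Lemma \ref{lem:linalg}(b), $H_0'$ is unbounded on $W$. Since $H_0'$ is normal in $H_0$, the sum of the $H_0'$-irreducible subspaces of $W$ is $H_0$-invariant, and hence equals $W$. So Lemma \ref{lem:linalg}(a) yields an element $a \in H_0'$ with an eigenvalue on $W$ whose modulus is not one.

As a product of commutators, $a$ has determinant one on every composition factor. On $W$ it therefore has eigenvalues both inside and outside the unit circle. On the factors of $V/W$ it is balanced, by the choice of $i$, so all its eigenvalues there have modulus one. Hence $a_V$ has spectral radius $\rho>1$, and $V^\rho(a_V)$ is a proper subspace of $W$. By Lemma \ref{lem:gap}, $H_0$ admits dual trees on $V$, which is a contradiction.

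For a composition factor $W$, define the homomorphism $\chi_W(h) = |\det h_W|^{1/\dim W}$. By Step 1 and Lemma \ref{lem:linalg}(a), the maps $\chi_W(h)^{-1}h_W$ form a bounded group, which is thus relatively compact in $\GL(W)$.

{\em Step 2: Let $V$ be a quotient of the $H_0$-module $\R^d$, and let $T \subset H_0$ be a set on which $\log\chi_W$ is bounded, for every composition factor $W$ of $V$. Then $\{ h_V : h \in T \}$ is relatively compact in $\GL(V)$.} We argue by induction on the length of $V$. For irreducible $V$ the claim follows from the previous paragraph. In general, let $W \subset V$ be an irreducible submodule. By induction, $T$ induces relatively compact subsets of $\GL(W)$ and $\GL(V/W)$. Lemma \ref{lem:shear} shows that $\{ h_V : h \in T \}$ is bounded. Its determinants are bounded away from zero, and the claim follows.

{\em Step 3: The decomposition.} Step 2, with $V = \R^d$ and $T = H_0'$, shows that $H_0'$ is bounded. Write $\R^d = V_1 \oplus \dots \oplus V_r$ with indecomposable $H_0$-modules $V_i$. By Lemma \ref{lem:linalg}(b), every $h \in H_0$ is balanced on $V_i$. Hence all composition factors $W$ of $V_i$ have the same homomorphism $\chi_W = \chi_i$. Since $V_i$ is a quotient of $\R^d$, Step 2 applies to it.

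If $\chi_i$ is trivial, then $H_0$ acts on $V_i$ as a relatively compact group, which is of one-parameter type. Otherwise choose $g \in H_0$ with $\chi_i(g)>1$. Then $A = g_{V_i}$ is expansive, because it is balanced. Every $h \in H_0$ can be written as $h = g^kc$, with $k \in \Z$ and $1 \le \chi_i(c)<\chi_i(g)$. By Step 2 the maps $c_{V_i}$ lie in a compact subset of $\GL(V_i)$. So the action on $V_i$ is again of one-parameter type.
\end{proof}

We can now state the main result.

\begin{theorem} \label{thm:main}
For every subgroup $H<\GL(d,\R)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $H$ is of product type.
\item[(b)] $M_H$ is bounded on ${\rm L}^p(\R^d)$ for all $1<p\le\infty$.
\item[(c)] $M_H$ is bounded on ${\rm L}^p(\R^d)$ for some $1<p<\infty$.
\item[(d)] {\rm (Tauberian condition)} There are $0<\alpha<1$ and $C>0$ such that $|\{ M_H\one_E>\alpha \}| \le C|E|$ for all measurable sets $E$.
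\item[(e)] $H$ does not admit dual trees.
\end{enumerate}
If these conditions hold, then $M_H$ has the same weak types as $M_D$, for a diagonal model $D$ of $H$. In particular it is of weak type $L(\log L)^{d-1}$.
\end{theorem}
\begin{proof}
(a) $\Rightarrow$ (b) is Corollary \ref{cor:suff}, (b) $\Rightarrow$ (c) is trivial, and (c) $\Rightarrow$ (d) is Chebyshev's inequality. Theorem \ref{thm:nikodym} gives (d) $\Rightarrow$ (e), and Theorem \ref{thm:structure} gives (e) $\Rightarrow$ (a). The last statements follow from Theorem \ref{thm:transfer} and Corollary \ref{cor:suff}.
\end{proof}

The ellipsoids $hB$ can shrink to a point precisely when $H$ contains a matrix of spectral radius less than one. For such groups the theorem also decides the differentiation problem. The passage from Theorem \ref{thm:nikodym} to a single bad set is the usual argument by random translations, as in \cite{St}.

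\begin{corollary} \label{cor:diff}
Assume that $H$ contains a matrix of spectral radius less than one.
\begin{enumerate}
\item[(a)] If $H$ is of product type with $r$ summands, and $f$ is locally in $L(\log L)^{r-1}$, then
\[
 \lim_{h \in H,\ \|h\| \to 0} \frac{1}{|hB|}\int_{x+hB} f(y)\,dy = f(x) \qquad \mbox{for almost every } x~.
\]
\item[(b)] If $H$ is not of product type, then for every $\delta>0$ there is a $\Z^d$-periodic measurable set $E$ with $|E \cap [0,1]^d|<\delta$ and
\[
 \limsup_{h \in H,\ \|h\| \to 0} \frac{|E \cap (x+hB)|}{|hB|} = 1 \qquad \mbox{for almost every } x \in \R^d~.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
The statement in (a) is local and holds for continuous $f$. It follows from Corollary \ref{cor:suff} by approximation.

For (b), Theorems \ref{thm:structure} and \ref{thm:nikodym} provide, for each $k \ge 2$, a finite set $F_k \subset H$ and bounded sets $E_k,G_k$ with
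\[
 M_{F_k}\one_{E_k}>1-1/k \mbox{ on } G_k~, \qquad |G_k| > 2^{k+1}k\,\delta^{-1}|E_k|~.
\]
Let $c \in H$ have spectral radius less than one. By (M1), both properties persist if the three sets are replaced by $c^nF_k$, $c^nE_k$ and $c^nG_k$. So we may assume that $\|h\| \le 1/k$ on $F_k$, and that $E_k,G_k \subset (-\frac12,\frac12)^d$.

On the torus $\R^d/\Z^d$, take $n_k = \lceil k/|G_k| \rceil \le 2k/|G_k|$ independent uniformly distributed translates of $G_k$. The expected measure of the uncovered set is $(1-|G_k|)^{n_k} \le \exp(-k)$. Fix translations for which this bound holds. The same translates of $E_k$ have total measure less than $2^{-k}\delta$. Let $E$ be their union over all $k$, lifted to $\R^d$. By the Borel--Cantelli lemma, almost every $x$ is covered by the translates of $G_k$ for all large $k$, and then $M_{F_k}\one_E(x)>1-1/k$.
\end{proof}

\section{Dilation groups in dimension 2, and further examples} \label{sect:ex}

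\subsection{The planar groups}

For $s \in \R$ let
\[
 J_s = e^s \left( \begin{array}{cc} 1 & s \\ 0 & 1 \end{array} \right)~, \qquad H_J = \{ J_s : s \in \R \}~.
\]

\begin{corollary} \label{cor:plane}
Let $H<\GL(2,\R)$ and $1<p<\infty$. Then $M_H$ is bounded on ${\rm L}^p(\R^2)$ if and only if a subgroup of finite index in $H$ is conjugate to a subgroup of the diagonal group, of the similitude group $\R^+ \cdot {\rm O}(2)$, or of $H_J$.
\end{corollary}
\begin{proof}
The three groups are of product type, which gives sufficiency. Conversely, let $M_H$ be bounded, and take $H_0$ and the $V_i$ from Theorem \ref{thm:structure}. If $r=2$, then $H_0$ is conjugate to a diagonal group. If $r=1$ and $H_0$ is irreducible, then the maps $|\det h|^{-1/2}h$ form a bounded group, by Lemma \ref{lem:linalg}(a). This group preserves a scalar product, so $H_0$ is conjugate to a group of similitudes.

In the remaining case $H_0$ is triangular in a suitable basis, with diagonal entries of equal modulus. After passing to a subgroup of finite index, its elements have the form
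\[
 h = e^{s(h)} \left( \begin{array}{cc} 1 & b(h) \\ 0 & 1 \end{array} \right)~,
\]
with homomorphisms $s,b: H_0 \to \R$. As $H_0$ is of one-parameter type, $b$ is bounded on every set on which $s$ is bounded. The image of $(s,b)$ is a subgroup of $\R^2$, so it comes within bounded distance of every point of its linear span. Hence this span does not contain $(0,1)$, which means that $b = cs$ for a constant $c$. If $c=0$, then $H_0$ consists of scalars. Otherwise conjugation by ${\rm diag}(c^{-1},1)$ maps it into $H_J$.
\end{proof}

\subsection{Groups containing shears or approximate shears}

In a group of product type, an element whose eigenvalues all have modulus one has bounded powers. Indeed, some power of it lies in $H_0$ and has determinant $\pm1$ on each $V_i$, which bounds the exponents $k$ in Definition \ref{defn:product}. So a single unipotent element other than the identity rules out a maximal theorem. This applies to the shearlet groups, to the Lorentz groups in dimension $d \ge 3$, and to $\R^+ \cdot H_J$. Since $M_{H_J}$ is of weak type $(1,1)$, the last example shows that the question for $H$ cannot be reduced to the question for the homothety invariant family $\R^+ \cdot H$.

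Excluding such elements is not enough. The discrete abelian group
\[
 H = \left\{ e^{m+\sqrt2\,n} \left( \begin{array}{cc} 1 & n \\ 0 & 1 \end{array} \right) : m,n \in \Z \right\}
\]
consists of the identity, expansive matrices and their inverses. Thus the maximal operator of each cyclic subgroup is of weak type $(1,1)$. But the elements with $|m+\sqrt2\,n| \le 1$ form an unbounded set to which Lemma \ref{lem:shear} applies. Hence the density theorem fails for $H$.

\begin{remark}
Two commuting one-parameter groups may or may not combine well. On $\R^4$, the group $\{ J_s \oplus J_t \}$ is of product type, and its maximal operator has exactly the weak types of the strong maximal operator in the plane. The group $\{ J_s \otimes J_t \}$ contains the unipotent matrices $J_s \otimes J_{-s}$, so its maximal operator is unbounded on every ${\rm L}^p$, $p<\infty$.
\end{remark}

\subsection{Discrete groups}

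If $H<\GL(d,\R)$ is discrete and has a maximal theorem, then by Theorem \ref{thm:structure} it has a subgroup of finite index with finite commutator subgroup. In particular, condition (d) of Theorem \ref{thm:main} fails for every discrete matrix group that contains a nonabelian free subgroup. This covers ${\rm SL}(d,\Z)$ for $d \ge 2$, and all Schottky groups of rank at least two, however thin their limit sets are, in every faithful representation with discrete image.

\end{document}
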